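\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=455pt,heightrounded,hmarginratio={1:1}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,tikz}
\setlist[itemize]{leftmargin=0.3in}
\setlist[enumerate]{leftmargin=0.5in}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem}
\numberwithin{figure}{section}

\title[Normal circular-arc graphs and circular-arc bigraphs]{Around circular-arc graphs -- recognizing normal circular-arc graphs and circular-arc bigraphs is NP-complete}
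\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1980 Tucker gave a polynomial-time algorithm recognizing circular-arc graphs, and such algorithms are also known for the proper, unit, Helly, and normal Helly subclasses.
For two closely related classes the problem has remained open: \emph{normal circular-arc graphs}, which have a model where no two arcs cover the circle, and \emph{circular-arc bigraphs}, where only intersections between arcs from different sides of a bipartition produce edges.

We prove that both recognition problems are \NP-complete. The same reduction gives \NP-completeness of recognizing:
\begin{itemize}
\item interval bigraphs, interval digraphs, and circular-arc digraphs,
\item interval $k$-graphs, for every fixed $k\geq 2$.
\end{itemize}
Unless $\PP=\NP$, the result on interval bigraphs contradicts the polynomial-time algorithms published by M\"uller in 1997 and by Rafiey in 2022. Its proof is elementary and is given in full.

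The reduction resembles a construction from the study of medusa graphs, where a pendant vertex is used to demand a common point of prescribed sets in an otherwise flexible model.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular-arc model} of a graph $G$ assigns to each vertex a closed arc of a fixed circle so that two vertices are adjacent exactly when their arcs meet. Graphs having such a model are \emph{circular-arc graphs}. They can be recognized in polynomial time~\cite{Tucker}, and even in linear time~\cite{McConnell}. Their main subclasses arise by restricting the model. A model is:
\begin{itemize}
\item \emph{proper} if no arc properly contains another,
\item \emph{unit} if all arcs have the same length,
\item \emph{Helly} if the arcs of every clique have a common point,
\item \emph{normal} if no two arcs together cover the circle.
\end{itemize}
Proper, unit, and Helly circular-arc graphs can be recognized in linear time (see the survey~\cite{LinSzw}), and so can the graphs with a model that is both normal and Helly~\cite{CGS}. The recognition of \emph{normal circular-arc graphs} is the case left open; see the surveys of Lin and Szwarcfiter~\cite{LinSzw} and of Dur\'an, Grippo, and Safe~\cite{DGS}.

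Intersection graphs also have bipartite counterparts. A \emph{bigraph} is a bipartite graph whose two sides are colored red and blue. It is an \emph{interval bigraph} if its vertices can be assigned closed intervals so that a red vertex and a blue vertex are adjacent exactly when their intervals meet. Intervals of the same color may intersect freely. With arcs in place of intervals we obtain \emph{circular-arc bigraphs}. Interval bigraphs go back to Harary, Kabell, and McMorris~\cite{HKM}. The directed versions of the two classes were introduced in 1989 by Sen, Das, Roy, and West~\cite{SDRW} and by Sen, Das, and West~\cite{SDW}. Circular-arc bigraphs have several characterizations~\cite{SDW,BDGS}, and the proper ones can be recognized in linear time~\cite{Safe}, but to our knowledge the complexity of recognizing the whole class has not been determined.

The two topics are connected by a theorem of Hell and Huang~\cite{HellHuang}: a bipartite graph is an interval bigraph if and only if its complement is a normal circular-arc graph. Polynomial-time algorithms for recognizing interval bigraphs were published by M\"uller~\cite{Muller} and by Rafiey~\cite{Rafiey}. The co-bipartite case of normal circular-arc graph recognition has therefore been regarded as tractable.

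\subsection{Our results}
We settle both open problems.

\begin{theorem}\label{thm:normal}
Recognition of normal circular-arc graphs is \NP-complete, even when the input graph is co-bipartite.
\end{theorem}

\begin{theorem}\label{thm:ca-bigraphs}
Recognition of circular-arc bigraphs is \NP-complete. Moreover, recognition is \NP-hard for every class of bigraphs that contains all interval bigraphs and is contained in the class of circular-arc bigraphs.
\end{theorem}

Both theorems are derived from the following one.

\begin{theorem}\label{thm:interval}
Recognition of interval bigraphs is \NP-complete, even when the input bigraph is connected.
\end{theorem}

Theorem~\ref{thm:interval} is in direct conflict with~\cite{Muller,Rafiey}: unless $\PP=\NP$, neither of those algorithms can be both correct and polynomial. We do not identify a faulty step in either paper. Because of this conflict we give every detail of the proof. The only result it imports is the \NP-completeness of planar monotone satisfiability, due to de~Berg and Khosravi~\cite{dBK}.

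The hardness carries over to three more families, defined in Section~\ref{sec:consequences}.

\begin{theorem}\label{thm:more}
Recognition is \NP-complete for interval digraphs, for circular-arc digraphs, and for interval $k$-graphs with any fixed $k\geq 2$.
\end{theorem}

It also follows that, unless $\NP=\coNP$, none of these classes can be described by an efficiently recognizable family of forbidden induced subgraphs.

\subsection{Tools}
A related construction appears in the work of A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, \c{C}a\u{g}{\i}r{\i}c{\i}, Derbisz, Hartmann, Hlin\v{e}n\'y, Kratochv\'{\i}l, Krawczyk, and Zeman~\cite{Medusa} on \emph{medusa graphs}, the intersection graphs of connected subgraphs of unicyclic graphs. They relate the recognition of this class to the following problem, whose \NP-hardness is proved in~\cite{AgaZem}.

\medskip
\noindent\textbf{Helly Cliques:}\\
\begin{tabular}{rl}
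\textbf{Input:}& A circular-arc graph and a list of its cliques,\\
\textbf{Output:}& \textbf{YES} if in some model the arcs of each listed clique share a point.
\end{tabular}
\medskip

\noindent The link between the two problems is a new vertex attached to each listed clique. It can be drawn on a pendant branch precisely when the arcs of its neighbors share a point, and it does not prescribe where that point is. The graph formed by the other vertices has many models, and the attached vertices place competing demands on them.

Our reduction also uses attached vertices. A line has no pendant branches, but in a bigraph none are needed, since a new blue interval does not interact with the other blue intervals. We build a \emph{frame} whose models keep one binary choice at each of $n$ places: there can be a hole among the red intervals or a hole among the blue intervals, but not both. For each clause we attach a \emph{test vertex}, which needs a hole of a given color at one of the places of its variables. The conflict between the two kinds of holes is the one behind known forbidden subgraphs of interval bigraphs, namely the insects of~\cite{Muller} and the exobicliques of~\cite{HellHuang}. What we add is that one test vertex can choose among several holes and one hole can serve several test vertices. This suffices to encode a formula.

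The remaining sections have the following contents:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and states the problem we reduce from,
\item Section~\ref{sec:interval} proves Theorem~\ref{thm:interval},
\item Section~\ref{sec:circle} proves Theorems~\ref{thm:normal} and~\ref{thm:ca-bigraphs},
\item Section~\ref{sec:consequences} proves Theorem~\ref{thm:more} and the statement on forbidden subgraphs.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and bigraphs}
Graphs are finite and simple. The \emph{complement} of a graph has the same vertices, and two distinct vertices are adjacent in it exactly when they are non-adjacent in the original graph. Complements of bipartite graphs are called \emph{co-bipartite}. A connected bipartite graph has only one red--blue coloring, up to exchanging the colors. The bigraphs produced by our reductions are connected, or connected apart from one isolated edge. Hence it makes no difference whether the coloring is part of the input.

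\subsection{Interval and circular-arc models}
An \emph{interval model} of a bigraph $G$ is a mapping $\phi$ from $V(G)$ to closed intervals of the real line such that, for every red $u$ and every blue $v$,
$$uv\in E(G)\quad\text{if and only if}\quad \phi(u)\cap\phi(v)\neq\emptyset .$$
Circular-arc models of bigraphs are defined in the same way. We allow intervals and arcs that consist of a single point. Enlarging all of them by small generic amounts preserves intersections, disjointness, and normality, so we may assume that all endpoints are distinct whenever this is convenient. A model is then described by the order of its endpoints, together with the list of arcs equal to the whole circle. In particular, all recognition problems in Theorems~\ref{thm:normal}, \ref{thm:interval}, and~\ref{thm:more}, as well as that of circular-arc bigraphs, belong to \NP.

We often use the following immediate consequence of the definition.

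\begin{observation}\label{obs:edge-point}
Let $\phi$ be an interval or circular-arc model of a bigraph, let $uv$ be an edge, and let $p\in\phi(u)\cap\phi(v)$. If a vertex $w$ is adjacent to neither $u$ nor $v$, then $p\notin\phi(w)$.
\end{observation}

\subsection{Planar monotone formulas}
For an integer $j$, the \emph{window} $W_j$ is the interval $[j-\frac14,\,j+\frac14]$. Distinct windows are disjoint.

A CNF formula $F$ over the variables $x_1,\ldots,x_n$ is \emph{monotone} if each clause is non-empty and is either \emph{positive} (no literal is negated) or \emph{negative} (all literals are negated). A \emph{layout} of $F$ assigns to every occurrence of a variable in a clause a rational number, called a \emph{leg} of that clause and of that variable, so that:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} the legs of $x_k$ lie in the interior of $W_{4k}$,
\item\label{L2} the legs of positive occurrences are pairwise distinct, and so are the legs of negative occurrences,
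\item\label{L3} there are no numbers $a<b<c<d$ such that $a,c$ are legs of one clause and $b,d$ are legs of another clause of the same sign.
\end{enumerate}

\medskip
\noindent\textbf{Planar Monotone SAT:}\\
\begin{tabular}{rl}
\textbf{Input:}& A monotone formula $F$ together with a layout,\\
\textbf{Output:}& \textbf{YES} if $F$ is satisfiable.
\end{tabular}
\medskip

\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm:dbk}
Planar Monotone SAT is \NP-complete.
\end{theorem}

In~\cite{dBK} the result is stated for monotone formulas with at most three literals per clause that are given with a \emph{monotone rectilinear representation}. This is a drawing without crossings in which the variables are rectangles on a horizontal line, the positive clauses are rectangles above the line, the negative clauses are rectangles below it, and every occurrence is a vertical segment joining a clause to a variable. To obtain a layout, number the variables from left to right and place the legs of $x_k$ inside $W_{4k}$ in the left-to-right order of their segments. Condition~\ref{L3} holds because two clauses drawn on the same side of the line with alternating segments would cross.

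\section{NP-hardness for interval bigraph recognition}\label{sec:interval}

The aim of this section is the following.

\begin{restated}[Theorem~\ref{thm:interval} restated]
Recognition of interval bigraphs is \NP-complete, even when the input bigraph is connected.
\end{restated}

Let $F$ be a monotone formula over $x_1,\ldots,x_n$ with a layout. We construct a connected bigraph $G_F$ that has an interval model if and only if $F$ is satisfiable.

\subsection{Construction}
We say that the \emph{color} of a positive clause is red and the color of a negative clause is blue. Choose a rational $\varepsilon>0$ such that any two legs of the same sign are more than $2\varepsilon$ apart and every leg is more than $\varepsilon$ away from both ends of its window.

The bigraph $G_F$ has \emph{frame vertices} and \emph{test vertices}. Each frame vertex $v$ comes with a closed interval $\base(v)$. The frame vertices are the following.
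\begin{itemize}
\item \emph{Ladder vertices.} For $i=0,\ldots,4n+4$ there are a red vertex $r_i$ and a blue vertex $b_i$, both with base $[i+\frac14,\,i+\frac34]$. We call $i$ their \emph{index}.
\item \emph{Cells.} For $k=0,\ldots,n$ there are a red vertex $R_k$ and a blue vertex $B_k$, both with base $[4k+\frac14,\,4k+4-\frac14]$.
\item \emph{Roofs and arches.} Let $C$ be a clause with legs $\ell_1<\dots<\ell_s$. The \emph{roof} of $C$ is a vertex with base $[\ell_1,\ell_s]$. For $t=1,\ldots,s-1$ there is an \emph{arch} of $C$ with base $[\ell_t+\varepsilon,\,\ell_{t+1}-\varepsilon]$. The roof and the arches have the color of $C$.
\end{itemize}
The \emph{span} of a frame vertex $v$ is
$$\spn(v)=\{j\in\mathbb{Z}: W_j\cap\base(v)\neq\emptyset\}.$$
Both endpoints of every base lie in windows, and the spans are as follows. The span of $r_i$ and $b_i$ is $\{i,i+1\}$. The span of $R_k$ and $B_k$ is $\{4k,\ldots,4k+4\}$. If the legs $\ell_1,\ldots,\ell_s$ of $C$ belong to the variables $x_{k_1},\ldots,x_{k_s}$, then the roof of $C$ has span $\{4k_1,\ldots,4k_s\}$ and its $t$-th arch has span $\{4k_t,\ldots,4k_{t+1}\}$.

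\begin{claim}\label{claim:legs}
Let $C$ be a clause and let $v$ be a frame vertex of the color of $C$. Then $\base(v)$ contains either all legs of $C$ or none of them. It contains all of them if $v$ is the roof of $C$, and none of them if $v$ is a ladder vertex, a cell, or an arch of $C$.
\end{claim}
\begin{proof}
The bases of ladder vertices and cells contain no interior point of any window $W_{4k}$, so by~\ref{L1} they contain no legs. The statement for the roof and the arches of $C$ holds by their definition.

It remains to consider the roof and the arches of another clause $D$ of the same sign. If no leg of $C$ lies between the first and the last leg of $D$, then none of these bases contains a leg of $C$. Otherwise, by~\ref{L2}, some leg of $C$ lies strictly between two consecutive legs $a<c$ of $D$. By~\ref{L3}, all legs of $C$ lie between $a$ and $c$, and by the choice of $\varepsilon$ they lie in $[a+\varepsilon,c-\varepsilon]$. So they all belong to the bases of the roof of $D$ and of one arch of $D$, and none of them belongs to the base of any other arch of $D$.
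\end{proof}

For every clause $C$ there is one test vertex $z_C$, whose color is opposite to the color of $C$. The edges of $G_F$ are given by two rules.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} A red frame vertex and a blue frame vertex are adjacent if and only if their spans intersect.
\item\label{E2} The neighbors of $z_C$ are the frame vertices of the color of $C$ whose bases contain the legs of $C$.
\end{enumerate}
In particular, no two test vertices are adjacent. The next observation lists the adjacencies that we need. It follows directly from the list of spans and from Claim~\ref{claim:legs}.

\begin{observation}\label{obs:adj}
The following hold in $G_F$.
\begin{enumerate}
\item\label{adj:ladder} The vertices $r_i$ and $b_j$ are adjacent if and only if $|i-j|\leq 1$.
\item\label{adj:long} Let $v$ be a cell, a roof, or an arch, with span $\{4k,\ldots,4m\}$, and let $i$ be an even index. Then $v$ is adjacent to the ladder vertex of index $i$ and of the opposite color if and only if $4k\leq i\leq 4m$.
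\item\label{adj:cells} For $k=1,\ldots,n$, both $R_{k-1}B_k$ and $B_{k-1}R_k$ are edges.
\item\label{adj:test} The vertex $z_C$ is adjacent to the roof of $C$. It is adjacent to no arch of $C$ and to no cell.
\end{enumerate}
\end{observation}

The ladder vertices induce a connected subgraph, every other frame vertex has a neighbor among them, and every test vertex is adjacent to a roof. Hence $G_F$ is connected. It can be constructed in polynomial time.

\subsection{From assignments to models}

\begin{lemma}\label{lem:forward}
If $F$ is satisfiable, then $G_F$ has an interval model.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. In every window we declare one of the two colors \emph{open}. For $k=1,\ldots,n$, the open color in $W_{4k}$ is red if $x_k$ is true and blue if $x_k$ is false. In all other windows the open color is red.

For a frame vertex $v$ let
$$\phi(v)=\base(v)\ \cup\ \bigcup\big\{W_j: j\in\spn(v)\text{ and the color of $v$ is not open in }W_j\big\}.$$
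Each added window meets $\base(v)$, so $\phi(v)$ is a closed interval. For a clause $C$, choose a variable that satisfies it, let $\ell_C$ be a leg of $C$ belonging to this variable, and put $\phi(z_C)=\{\ell_C\}$. Note that the color of $C$ is open in the window containing $\ell_C$. See Figure~\ref{fig:window} for an illustration.

We check all pairs of vertices of different colors.
\begin{itemize}
\item \emph{Two frame vertices $u,v$.} Suppose that $j\in\spn(u)\cap\spn(v)$. One of the two vertices has a color that is not open in $W_j$, so its interval contains $W_j$. The interval of the other one meets $W_j$. Hence $\phi(u)\cap\phi(v)\neq\emptyset$. Suppose now that the spans are disjoint. Each span is a set of consecutive integers, and the interval of a frame vertex with span $\{a,\ldots,c\}$ is contained in $[a-\frac14,c+\frac14]$. Hence $\phi(u)\cap\phi(v)=\emptyset$. Both cases agree with~\ref{E1}.
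\item \emph{A test vertex $z_C$ and a frame vertex $v$.} Here $v$ has the color of $C$, which is open in the window containing $\ell_C$. Inside this window $\phi(v)$ coincides with $\base(v)$. Thus $\ell_C\in\phi(v)$ if and only if $\ell_C\in\base(v)$. By Claim~\ref{claim:legs} and~\ref{E2}, this holds if and only if $v$ is adjacent to $z_C$.
\item \emph{Two test vertices.} They belong to a positive clause and a negative clause, so one lies in the window of a true variable and the other in the window of a false variable. Their intervals are disjoint, as required.
\end{itemize}
Thus $\phi$ is an interval model of $G_F$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.62,yscale=0.48]
\fill[gray!20] (0,0.4) rectangle (4,7.6);
\draw[red,thick] (-2,7)--(6,7);
\draw[red,thick,-|] (-2,6)--(1.6,6);
\draw[red,thick,|-] (2.4,5)--(6,5);
\draw[red,thick,-|] (-2,4)--(0,4);
\draw[red,thick,|-] (4,3)--(6,3);
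\draw[blue,thick,-|] (-2,2)--(4,2);
\draw[blue,thick,|-] (0,1)--(6,1);
\node[circle,fill=blue,inner sep=1.5pt,label=below:{\scriptsize $z_C$}] at (2,3.8) {};
\node[left] at (-2,7) {\scriptsize roof of $C$};
\node[left] at (-2,6) {\scriptsize arch of $C$};
\node[left] at (-2,5) {\scriptsize arch of $C$};
\node[left] at (-2,4) {\scriptsize $R_{k-1}$};
\node[left] at (-2,3) {\scriptsize $R_k$};
\node[left] at (-2,2) {\scriptsize $B_{k-1}$};
\node[left] at (-2,1) {\scriptsize $B_k$};
\node at (2,-0.4) {\scriptsize $x_k$ is true};
\begin{scope}[shift={(10,0)}]
\fill[gray!20] (0,0.4) rectangle (4,7.6);
\draw[red,thick] (-2,7)--(6,7);
\draw[red,thick,-|] (-2,6)--(4,6);
\draw[red,thick,|-] (0,5)--(6,5);
\draw[red,thick,-|] (-2,4)--(4,4);
\draw[red,thick,|-] (0,3)--(6,3);
\draw[blue,thick,-|] (-2,2)--(0,2);
\draw[blue,thick,|-] (4,1)--(6,1);
\node at (2,-0.4) {\scriptsize $x_k$ is false};
\end{scope}
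\end{tikzpicture}
\caption{The two states of the window $W_{4k}$ (shaded), where $x_k$ is the middle variable of a positive clause $C$. In both states every red frame interval shown meets every blue one. Only the left state has room for $z_C$.}
\label{fig:window}
\end{figure}

\subsection{From models to assignments}
Let $\phi$ now be an arbitrary interval model of $G_F$. We first show that the ladder fixes the rough positions of the cells, roofs, and arches.

\begin{lemma}\label{lem:rigid}
After possibly reflecting $\phi$, there are points $q_0<q_1<\dots<q_n$ with the following properties.
\begin{enumerate}
\item\label{rigid:contains} If $v$ is a cell, a roof, or an arch, with span $\{4k,\ldots,4m\}$, then $q_h\in\phi(v)$ for all $h$ with $k\leq h<m$. In particular, $q_k\in\phi(R_k)\cap\phi(B_k)$ for $k=0,\ldots,n$.
\item\label{rigid:inside} If $v$ is a roof with span $\{4k,\ldots,4m\}$, then $\phi(v)$ is contained in the open interval $(q_{k-1},q_m)$.
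\end{enumerate}
\end{lemma}
\begin{proof}
For every even index $i$ choose a point $p_i\in\phi(r_i)\cap\phi(b_i)$. By Observations~\ref{obs:edge-point} and~\ref{obs:adj}.\eqref{adj:ladder},
\begin{equation}\label{eq:avoid}
p_i\notin\phi(r_j)\cup\phi(b_j)\qquad\text{whenever } |i-j|\geq 2 .\tag{$*$}
\end{equation}
Consider three consecutive even indices $i-2$, $i$, $i+2$. The six ladder vertices of indices $i-2,i-1,i$ induce a connected subgraph, so the union of their intervals is an interval. This union contains $p_{i-2}$ and $p_i$, and by~\eqref{eq:avoid} it avoids $p_{i+2}$. Hence $p_{i+2}$ lies outside the closed interval with ends $p_{i-2}$ and $p_i$. Symmetrically, $p_{i-2}$ lies outside the closed interval with ends $p_i$ and $p_{i+2}$. So the three points are distinct and $p_i$ is the middle one. It follows that the sequence $p_0,p_2,\ldots,p_{4n+4}$ is strictly monotone, and after a reflection it is increasing. Using~\eqref{eq:avoid} again, we get:
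\begin{equation}\label{eq:side}
\begin{array}{c}
\text{for even indices $j<i$, both $\phi(r_j)$ and $\phi(b_j)$ lie strictly to the left of $p_i$,}\\
\text{and both $\phi(r_i)$ and $\phi(b_i)$ lie strictly to the right of $p_j$.}
\end{array}\tag{$**$}
\end{equation}
We put $q_h=p_{4h+2}$ for $h=0,\ldots,n$.

To prove~\eqref{rigid:contains}, let $k\leq h<m$. By Observation~\ref{obs:adj}.\eqref{adj:long}, $v$ is adjacent to a ladder vertex of index $4h$ and to a ladder vertex of index $4h+4$. By~\eqref{eq:side}, their intervals lie on opposite sides of $q_h$. The interval $\phi(v)$ meets both, so it contains $q_h$.

To prove~\eqref{rigid:inside}, note that $1\leq k\leq m\leq n$. By Observation~\ref{obs:adj}.\eqref{adj:long}, $v$ is adjacent to no ladder vertex of index $4k-2$ or $4m+2$. By Observation~\ref{obs:edge-point}, $\phi(v)$ contains neither $q_{k-1}$ nor $q_m$. On the other hand, $v$ is adjacent to a ladder vertex of index $4k$, whose interval lies in $(q_{k-1},q_k)\subseteq(q_{k-1},q_m)$ by~\eqref{eq:side}. So $\phi(v)$ meets $(q_{k-1},q_m)$ and avoids both of its ends. Hence it is contained in this interval.
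\end{proof}

For $k=1,\ldots,n$, we say that $\phi$ has a \emph{red hole at $k$} if $\phi(R_{k-1})\cap\phi(R_k)=\emptyset$, and a \emph{blue hole at $k$} if $\phi(B_{k-1})\cap\phi(B_k)=\emptyset$.

\begin{claim}\label{claim:exclusive}
There is no $k$ at which $\phi$ has both a red hole and a blue hole.
\end{claim}
\begin{proof}
Suppose there is a red hole at $k$. Since $q_{k-1}\in\phi(R_{k-1})$ and $q_k\in\phi(R_k)$, there is a point $w$ strictly to the right of $\phi(R_{k-1})$ and strictly to the left of $\phi(R_k)$. In particular, $q_{k-1}<w<q_k$. By Observation~\ref{obs:adj}.\eqref{adj:cells}, the interval $\phi(B_{k-1})$ meets $\phi(R_k)$. It also contains $q_{k-1}$, so it contains $w$. Likewise, $\phi(B_k)$ meets $\phi(R_{k-1})$ and contains $q_k$, so it contains $w$. Thus there is no blue hole at $k$.
\end{proof}

\begin{claim}\label{claim:clause}
Every clause $C$ has a variable $x_k$ such that $\phi$ has a hole of the color of $C$ at~$k$.
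\end{claim}
\begin{proof}
Let $k_1\leq\dots\leq k_s$ be the indices of the variables of $C$, listed in the order of its legs. By Observation~\ref{obs:adj}.\eqref{adj:test}, there is a point $w$ common to $\phi(z_C)$ and the interval of the roof of $C$. By the same observation, $w$ lies in the interval of no arch of $C$ and of no cell of the color of $C$.

By Lemma~\ref{lem:rigid}.\eqref{rigid:inside}, we have $q_{k_1-1}<w<q_{k_s}$. Each point $q_h$ lies in the interval of a cell of the color of $C$, so $w\neq q_h$. Hence
$$q_{k-1}<w<q_k\qquad\text{for some $k$ with } k_1\leq k\leq k_s .$$
If $k_t<k<k_{t+1}$ for some $t$, then by Lemma~\ref{lem:rigid}.\eqref{rigid:contains} the interval of the $t$-th arch of $C$ contains $q_{k-1}$ and $q_k$. It then contains $w$, which is impossible. Therefore $k\in\{k_1,\ldots,k_s\}$, that is, $x_k$ occurs in $C$.

Finally, consider the two cells of the color of $C$ with indices $k-1$ and $k$. Their intervals contain $q_{k-1}$ and $q_k$, respectively, and both avoid $w$. So they lie on opposite sides of $w$ and are disjoint.
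\end{proof}

\begin{lemma}\label{lem:backward}
If $G_F$ has an interval model, then $F$ is satisfiable.
\end{lemma}
\begin{proof}
Set $x_k$ to true if the model has a red hole at $k$, and to false otherwise. By Claim~\ref{claim:clause}, every positive clause contains a true variable. By the same claim, every negative clause contains a variable $x_k$ with a blue hole at $k$, and this variable is false by Claim~\ref{claim:exclusive}.
\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:backward}, together with Theorem~\ref{thm:dbk}, complete the proof of Theorem~\ref{thm:interval}.

For a small concrete instance, take the six clauses $x_i\vee x_j$ and $\neg x_i\vee\neg x_j$ with $1\leq i<j\leq 3$. They have a layout in which the clauses on $x_1,x_3$ use the outermost legs. The formula is unsatisfiable, because two of the three variables must receive the same value, and it becomes satisfiable when any one clause is removed. The corresponding bigraph $G_F$ has $60$ vertices and no interval model. By the proof of Lemma~\ref{lem:forward}, deleting any one of its six test vertices leaves an interval bigraph.

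\section{Normal circular-arc graphs and circular-arc bigraphs}\label{sec:circle}

In this section we move from the line to the circle. For a bigraph $G$, let $G^+$ be obtained by adding a new red vertex $a$, a new blue vertex $b$, and the single edge $ab$. The part of the next lemma that concerns normal models is a special case of the theorem of Hell and Huang~\cite{HellHuang}, and the merging of two orders in its proof goes back to the characterization of interval digraphs in~\cite{SDRW}. We include a proof so that our results depend on Theorem~\ref{thm:dbk} alone.

\begin{lemma}\label{lem:equiv}
For a connected bigraph $G$ the following are equivalent:
\begin{enumerate}
\item\label{eq1} $G$ is an interval bigraph,
\item\label{eq2} $G^+$ is an interval bigraph,
\item\label{eq3} $G^+$ is a circular-arc bigraph,
\item\label{eq4} the complement of $G^+$ is a normal circular-arc graph.
\end{enumerate}
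\end{lemma}
\begin{proof}
The implications $\eqref{eq1}\Rightarrow\eqref{eq2}\Rightarrow\eqref{eq3}$ are immediate.

$\eqref{eq3}\Rightarrow\eqref{eq1}$.
Take a point common to the arcs of $a$ and $b$. By Observation~\ref{obs:edge-point}, it lies on no other arc. Cutting the circle at this point gives an interval model of $G$.

$\eqref{eq2}\Rightarrow\eqref{eq4}$.
Take an interval model of $G^+$ inside $(0,1)$ with distinct endpoints, and let $[\lambda_w,\rho_w]$ be the interval of the vertex $w$. On the circle $\mathbb{R}/2\mathbb{Z}$, assign the arc $[\rho_u,\lambda_u+1]$ to each red $u$ and the arc $[\rho_v+1,\lambda_v+2]$ to each blue $v$. All red arcs contain $1$ and avoid $0$, and all blue arcs contain $0$ and avoid $1$. The arcs of a red $u$ and a blue $v$ meet in $(0,1)$ if and only if $\rho_u<\lambda_v$, and they meet in $(1,2)$ if and only if $\rho_v<\lambda_u$. So they meet exactly when the two intervals are disjoint, and we have a model of the complement of $G^+$. Every arc is shorter than half of the circle, so the model is normal.

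$\eqref{eq4}\Rightarrow\eqref{eq1}$.
Take a normal model $\psi$ of the complement of $G^+$ on the circle $\mathbb{R}/\mathbb{Z}$, with distinct endpoints. The arcs $\psi(a)$ and $\psi(b)$ are disjoint, and the rest of the circle consists of two open arcs, which we call \emph{gaps}. For $w\in V(G)$ the arc $\psi(w)$ meets both $\psi(a)$ and $\psi(b)$, so it contains a gap. It cannot contain both gaps. Otherwise its complement would lie inside $\psi(a)$ or inside $\psi(b)$, and two arcs would cover the circle. The vertices whose arcs contain a given gap form an independent set of $G$. Since $G$ is connected, one gap lies in all red arcs and the other lies in all blue arcs of $G$.

Lift the first gap to an interval $\Gamma_1$ of $\mathbb{R}$, and lift the second gap to the interval $\Gamma_2$ between $\Gamma_1$ and $\Gamma_1+1$. Lift the arc of each $w\in V(G)$ to the interval $[s_w,t_w]$ that contains $\Gamma_1$ if $w$ is red, and $\Gamma_2$ if $w$ is blue. A red interval contains neither $\Gamma_2-1$ nor $\Gamma_2$, and a blue interval contains neither $\Gamma_1$ nor $\Gamma_1+1$. Hence, for a red $u$ and a blue $v$, the only integer translates of $[s_u,t_u]$ that can meet $[s_v,t_v]$ are those by $0$ and by $1$. Therefore $uv\notin E(G)$ if and only if
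\begin{equation}\label{eq:two}
s_v<t_u\qquad\text{or}\qquad s_u+1<t_v .\tag{$\dagger$}
\end{equation}
The two inequalities cannot both hold, as then $\psi(u)$ and $\psi(v)$ would cover the circle.

Introduce symbols $\lambda_w,\rho_w$ for all $w\in V(G)$ and split them into two classes. The first class consists of $\rho_u$ for red $u$, with value $t_u$, and $\lambda_v$ for blue $v$, with value $s_v$. The second class consists of $\lambda_u$ for red $u$, with value $s_u+1$, and $\rho_v$ for blue $v$, with value $t_v$. Order each class by decreasing value. Then the first inequality of~\eqref{eq:two} says that $\rho_u$ precedes $\lambda_v$, and the second says that $\rho_v$ precedes $\lambda_u$.

Form a digraph on the symbols, with an edge from each symbol to all later symbols of its class and an edge from $\lambda_w$ to $\rho_w$ for every $w$. We claim that it is acyclic. A directed cycle would visit both classes. Its earliest symbol in the first class is entered from the second class, so it is $\rho_u$ for a red $u$, and $\lambda_u$ is on the cycle. Likewise, its earliest symbol in the second class is $\rho_v$ for a blue $v$, and $\lambda_v$ is on the cycle. Then $\rho_u$ precedes $\lambda_v$ and $\rho_v$ precedes $\lambda_u$, which we have excluded.

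Replace the symbols by their positions in a topological order of this digraph. We obtain intervals $[\lambda_w,\rho_w]$, and the intervals of a red $u$ and a blue $v$ are disjoint exactly when~\eqref{eq:two} holds. This is an interval model of $G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:normal} and~\ref{thm:ca-bigraphs}]
Membership in \NP\ was noted in Section~\ref{sec:prelim}. Given an instance $F$ of Planar Monotone SAT, we apply Lemma~\ref{lem:equiv} to the connected bigraph $G_F$ and use Lemmas~\ref{lem:forward} and~\ref{lem:backward}. The complement of $G_F^+$ is co-bipartite, and it is a normal circular-arc graph if and only if $F$ is satisfiable. This proves Theorem~\ref{thm:normal}. Furthermore, $G_F^+$ is an interval bigraph if $F$ is satisfiable, and it is not a circular-arc bigraph otherwise. This proves Theorem~\ref{thm:ca-bigraphs}.
\end{proof}

\section{Digraphs, interval $k$-graphs, and forbidden subgraphs}\label{sec:consequences}

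A digraph, possibly with loops, is an \emph{interval digraph}~\cite{SDRW} if each vertex $w$ can be assigned two closed intervals $S_w$ and $T_w$ so that $(u,v)$ is an edge exactly when $S_u\cap T_v\neq\emptyset$. Using arcs instead of intervals gives \emph{circular-arc digraphs}~\cite{SDW}. A graph is an \emph{interval $k$-graph} (see~\cite{BFL}) if its vertices can be assigned closed intervals and colors from $\{1,\ldots,k\}$ so that two vertices are adjacent exactly when their colors differ and their intervals meet.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
We reduce from Theorem~\ref{thm:interval}. Let $G$ be a connected bigraph, which we may assume to have an edge.

Let $D$ be the digraph obtained by directing every edge of $G^+$ from its red end to its blue end. Suppose $G$ is an interval bigraph, and let $\phi$ be an interval model of $G^+$. Put $S_u=\phi(u)$ for red $u$ and $T_v=\phi(v)$ for blue $v$. Let all the remaining sets be distinct single points outside the intervals of $\phi$. This shows that $D$ is an interval digraph, and hence a circular-arc digraph. Conversely, if $D$ is a circular-arc digraph, then the arcs $S_u$ for red $u$ and $T_v$ for blue $v$ form a circular-arc model of $G^+$. By Lemma~\ref{lem:equiv}, $G$ is an interval bigraph. This settles both classes of digraphs.

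Now let $G'$ be obtained from $G$ by adding a clique of $k-2$ new vertices, each adjacent to all vertices of $G$. An interval model of $G$ extends to $G'$ by giving each new vertex its own color and an interval containing the whole model. Conversely, in any representation of $G'$ as an interval $k$-graph, the new vertices use $k-2$ colors that do not appear on $G$. As $G$ is connected, the other two colors give its bipartition, and the intervals form an interval model of $G$.
\end{proof}

We finish with the consequence for structural characterizations.

\begin{corollary}
Let $\mathcal{C}$ be the class of normal circular-arc graphs, of circular-arc bigraphs, of interval bigraphs, or one of the classes in Theorem~\ref{thm:more}. Suppose that $\mathcal{C}$ is characterized by a family $\mathcal{F}$ of forbidden induced subgraphs and that membership in $\mathcal{F}$ is a problem in \NP. Then $\NP=\coNP$.
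\end{corollary}
\begin{proof}
Non-membership in $\mathcal{C}$ is certified by an induced subgraph together with a certificate that it belongs to $\mathcal{F}$. Thus an \NP-complete problem lies in \coNP.
\end{proof}

\end{document}
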